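\documentclass[review]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\begin{frontmatter}
\title{A local--global Erd\H{o}s--Ginzburg--Ziv theorem over $\Z$, and the modified constants of $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a zero-sum sequence of integers from $[-k,k]$. Berger proved that $S$ has a zero-sum subsequence of length $t$ whenever $|S|\ge t+k^2-k$ and $t$ is a multiple of $\lcm(2,\dots,\max(2,2k-1))$. We remove the divisibility hypothesis. There is a modulus $m\le 2k$, depending only on $S$, such that for every $t$ with $k^2-k\le t\le |S|-(k^2-k)$, some $t$ terms of $S$ sum to $0$ if and only if some $t$ terms sum to $0$ modulo $m$. This range is optimal for $k\ge3$. We also extend Berger's theorem to lattices. For $[-k,k]^2$ with $k\ge4$, the least length forcing a zero-sum subsequence of length $t$ is exactly $t+4k(k-1)(4k^2-6k+3)$ whenever it is finite, and in every dimension we find its excess over $t$ asymptotically.
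\end{abstract}
\end{frontmatter}

\section{Introduction}

The theorem of Erd\H{o}s, Ginzburg, and Ziv \cite{EGZ} finds, among any $2n-1$ integers, $n$ whose sum is divisible by $n$. In this paper we ask when a prescribed number of terms can be made to sum to exactly $0$. We show that for bounded zero-sum sequences of integers, a single congruence decides the question for all lengths that are not too close to either end.

Our notation follows \cite{Berger,Gryn}. A sequence $S$ over a subset $X$ of an abelian group is a finite multiset of elements of $X$. It has length $|S|$ and sum $\sigma(S)$, and $a$ occurs in it $v_a(S)$ times. We write $T\mid S$ for a subsequence, which may be empty, $S\cdot T$ for concatenation, and $T^{[j]}$ for $j$ copies of $T$. The sequence $S$ is \emph{zero-sum} if $\sigma(S)=0$, and \emph{$k$-bounded} if its terms lie in the integer interval $[-k,k]$. It is \emph{$t$-containing} if it has a zero-sum subsequence of length $t$, and \emph{$t$-avoiding} otherwise. For $t\ge1$, the modified Erd\H{o}s--Ginzburg--Ziv constant $s'_t(X)$ is the least $\ell$ such that all zero-sum sequences over $X$ of length at least $\ell$ are $t$-containing.

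Augspurger, Minter, Shoukry, Sissokho, and Voss \cite{AMSSV} determined when $s'_t([-k,k])$ is finite, proved the lower bound below, and conjectured that it is exact. Berger proved their conjecture.

\begin{theorem}[Berger \cite{Berger}]\label{old}
If $\lcm(2,\dots,\max(2,2k-1))$ divides $t$, then $s'_t([-k,k])=t+k^2-k$. For all other $t$ this constant is infinite.
\end{theorem}

Later work on these constants has concerned finite groups \cite{BW,Sid}. Theorem \ref{old} produces only lengths that are multiples of a number exponentially large in $k$. Our main result decides every length, with the same margin $k^2-k$ and no further assumption on the sequence.

\begin{theorem}\label{main}
Let $k\ge1$ and let $S$ be a $k$-bounded zero-sum sequence. There are integers $m\in[1,2k]$ and $b$ such that, for every $t$ with
\[
k^2-k\le t\le |S|-(k^2-k),
\]
the following are equivalent.
\begin{enumerate}
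\item[(i)] $S$ is $t$-containing.
\item[(ii)] Some $T\mid S$ has $|T|=t$ and $\sigma(T)\equiv0\pmod m$.
\item[(iii)] Some $B\mid S$ has $\sigma(B)+b|B|\equiv bt\pmod m$.
\end{enumerate}
Moreover, if $m>1$, then $S$ takes two distinct values congruent to $-b$ modulo $m$.
\end{theorem}

By (iii), the set of lengths of zero-sum subsequences is periodic throughout this range, with period at most $2k$. For $k\ge3$ the range cannot be enlarged (Section \ref{extremal}).

Call a minimal zero-sum sequence over a finite set $X\subset\Z^d$ a \emph{circuit} if its distinct terms are affinely independent, and let $M(X)$ be the least common multiple of the lengths of the circuits. Over $\Z$ the circuits are $0$ and the sequences $\alpha^{[\beta/g]}\cdot(-\beta)^{[\alpha/g]}$ with $\alpha,\beta>0$ and $g=\gcd(\alpha,\beta)$. By uniqueness of barycentric coordinates, every zero-sum subsequence of a power of a circuit is a power of that circuit. Hence $s'_t(X)=\infty$ unless $M(X)\mid t$.

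\begin{corollary}\label{sets}
Let $X\subseteq[-k,k]$ and $M(X)\mid t$. If $t\ge k^2-k$, then $s'_t(X)\le t+k^2-k$. If $\{-1,k-1,k\}\subseteq X$, then $s'_t(X)=t+k^2-k$.
\end{corollary}

This determines $s'_t([-j,k])$ for all $1\le j\le k$, and the case $j=k$ is Theorem \ref{old}.

In higher dimension, the Davenport constants of boxes have been studied in \cite{PT,GP}, but we know of no results on $s'_t$. The \emph{normalized volume} of a simplex in $\R^d$ is $d!$ times its volume. For a convex body $K\subset\R^d$ with $0$ in its interior, let $V(K)$ be the largest normalized volume of a simplex in $K$ having $0$ on its boundary.

\begin{theorem}\label{lattice}~
\begin{enumerate}
\item[(a)] If $k\ge4$ and $M([-k,k]^2)\mid t$, then
\[
s'_t([-k,k]^2)=t+4k(k-1)(4k^2-6k+3).
\]
\item[(b)] Fix $K$ as above. As $k\to\infty$, uniformly over the positive multiples $t$ of $M(kK\cap\Z^d)$,
\[
s'_t(kK\cap\Z^d)=t+\bigl(V(K)^2+o(1)\bigr)k^{2d}.
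\]
\end{enumerate}
\end{theorem}

\subsection{Organization of Proof}
Berger's argument uses the size of $t$ to find a positive and a negative value that are both in effectively unlimited supply. In Theorem \ref{main} there may be no such value. If some value occurs at least $2k-1$ times, we translate the most frequent value to $0$ and use it to adjust lengths. What remains is a subset sum problem, which we solve with a sharp bound, followed by an exchange argument that controls the number of summands. Combining a most frequent term with short zero-sums is an idea familiar from Gao's work on finite groups \cite{Gao}. If no value is that frequent, then $S$ takes many values, and a few pairs of nearby terms produce an interval of sums.

Section \ref{constants} proves Corollary \ref{sets} and Theorem \ref{lattice}. The small cases $k=2,3$ of Theorem \ref{main} are checked by hand in Section \ref{comp}.

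\section{Proof of Theorem \ref{main}}

We use two classical facts. The first is the pigeonhole argument behind Lambert's theorem \cite{Lambert} that minimal $k$-bounded zero-sum sequences have length at most $\max(2,2k-1)$.

\begin{fact}\label{pigeon}
Let $p,q\ge1$. Let $P$ be a sequence over $[1,p]$ with $|P|\ge q$, and $Q$ a sequence over $[1,q]$ with $|Q|\ge p$. Then there are nonempty $P'\mid P$ and $Q'\mid Q$ with $\sigma(P')=\sigma(Q')$, $|P'|\le q$, and $|Q'|\le p$.
\end{fact}

Indeed, we may assume $|P|=q$, $|Q|=p$, and $\sigma(P)\le\sigma(Q)$. Subtract each of the $q+1$ partial sums of $P$ from the first partial sum of $Q$ that is at least as large. The results lie in $[0,q-1]$, so two of them agree.

\begin{fact}\label{KS}
Let $h\ge1$. Suppose that an integer sequence has $n_c$ terms in the class $c$ modulo $m$, and that no nonempty subsequence of length at most $h$ has sum divisible by $m$. Then $\sum_c\min(h,n_c)\le m-1$.
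\end{fact}

The Kemperman--Scherk theorem \cite{Kemp,Scherk} states that $|A+A'|\ge|A|+|A'|-1$ if $A,A'$ are subsets of a finite abelian group containing $0$, and $0+0$ is the only representation of $0$ in $A+A'$. Fact \ref{KS} follows by applying it repeatedly to the sets $\{0\}\cup\{c:n_c\ge i\}$ for $1\le i\le h$.

\subsection{Subset Sums}
Put $F(\ell)=(\ell-1)(\ell-2)$. This is nondecreasing on the positive integers, and $F(k+1)=k^2-k$.

\begin{lemma}\label{block}
Let $1\le m\le\ell$, let $H$ be a positive multiple of $m$, and let $B$ be a sequence over $[1,\ell]$ with $a(v_a(B)+1)\le H$ for every term $a$. If $\sigma(B)\ge F(\ell)+m$, then some subsequence of $B$ has sum in $\{m,2m,\dots,H\}$.
\end{lemma}

\begin{proof}
Suppose not. Then no term is divisible by $m$, so $m\ge2$. Decreasing $\ell$, we may assume that $\ell=m$ or that $\ell$ is a term of $B$. In particular $\ell\le H$.

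For $1\le r\le\ell$, let $B_r$ consist of the terms in $(r-m,r]$, and put $h_r=\lfloor(H+m-1)/r\rfloor\ge1$. A sum of at most $h_r$ terms of size at most $r$ is less than $H+m$, so it is not a positive multiple of $m$. Each term $a$ of $B_r$ satisfies $av_a(B)\le H-a<H+m-r\le rh_r$. Fact \ref{KS} therefore gives
\begin{equation}\label{layer}
\sigma(B_r)\le r\sum_{r-m<a\le r}\min(h_r,v_a(B))\le(m-1)r.
\end{equation}
Summing over $r,r-m,\dots$, we see that the terms of size at most $r$ have total at most
\[
(m-1)r\lceil r/m\rceil\le r(r+m-2).
\]
This bound also holds for $r=0$.

If $\ell=m$, then $\sigma(B)=\sigma(B_{m-1})\le(m-1)^2=F(\ell)+m-1$, a contradiction. Otherwise put $e=\ell-m\ge1$, and note that $F(\ell)+m-1=\ell(\ell-2)-(e-1)$. If $e$ is not a term of $B$, then
\[
\sigma(B)\le(m-1)\ell+(e-1)(\ell-3)=\ell(\ell-2)-3(e-1),
\]
a contradiction. If $e$ is a term, apply Fact \ref{KS} to $B_\ell\cdot e$. Since $e\equiv\ell\pmod m$ and $v_\ell(B)+1\le\lfloor H/\ell\rfloor\le h_\ell$, the class of $\ell$ contributes one more than it did in \eqref{layer}. Thus $\sigma(B_\ell)\le(m-2)\ell$, and
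\[
\sigma(B)\le(m-2)\ell+e(\ell-2)=\ell(\ell-2)-2e,
\]
again a contradiction.
\end{proof}

\begin{proposition}\label{subset}
Let $A$ be a nonempty sequence of nonzero integers from $[-\ell,\ell]$. Among the absolute values of its terms, let $m$ maximize $m(v_m(A)+v_{-m}(A)+1)$. If $F(\ell)\le x\le\sigma(A)-F(\ell)$ and $x$ is congruent modulo $m$ to a subsequence sum of $A$, then $x$ is a subsequence sum of $A$.
\end{proposition}

\begin{proof}
Replacing a negative term $-a$ by $a$ translates the set of subsequence sums by $a$ and increases $\sigma(A)$ by $2a$. So we may assume that all terms are positive. Take $B\mid A$ with $\sigma(B)\equiv x\pmod m$. Passing to the complement of $B$ and to $\sigma(A)-x$ if necessary, we may assume $\sigma(B)\ge x$.

It suffices to lower $\sigma(B)$ by exactly $m$ whenever $\sigma(B)\ge x+m$. If $m$ is a term of $B$, delete it. Otherwise Lemma \ref{block}, with $H=m(v_m(A)+1)$, gives a subsequence of $B$ with sum $jm$, where $1\le j\le v_m(A)+1$. Replace it by $j-1$ copies of $m$.
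\end{proof}

Results of this kind for dense multisets, with logarithmic losses, are used in subset sum algorithms; see \cite{BrW}. Here we need the exact margin $F(\ell)$.

\subsection{Sequences with a Frequent Term}
In Theorem \ref{main}, the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for any $m$ and $b$. Our task is to choose $m$ and $b$ so that (iii) implies (i). If $S$ is $t$-containing for all $t$ in the range, we take $m=1$. Throughout, $n=|S|-t$, so that $t,n\ge k^2-k$. Each of (i) and (iii) is unchanged when $t$ is replaced by $n$, and we are free to negate $S$.

In this subsection, suppose that the largest multiplicity in $S$ is $\nu\ge2k-1$. After negation it is attained at $-b$ with $0\le b\le k$. If $b=0$, the nonzero terms split into zero-sum sequences of length at most $2k\le\nu+1$, so every length occurs.

Assume then that $b\ge1$. Give a term $s$ the \emph{weight} $w(s)=s+b\in[b-k,k+b]$, so that $w(B)=\sigma(B)+b|B|$. Let $R$ consist of the terms other than $-b$. Then $w(R)=b|S|$. Let $m$ be given by Proposition \ref{subset} for the weights of $R$, with $\ell=k+b$. Since $m=|s+b|$ for some term $s\ne-b$, we have $m\le2k$, and the last assertion of the theorem holds.

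Unless $(k,t)$ is $(2,2)$ or $(3,6)$, we have
\begin{equation}\label{margin}
\beta t\ge F(k+\beta)\qquad(1\le\beta\le k).
\end{equation}
By convexity it is enough to check $\beta=1$ and $\beta=k$, which is immediate.

\begin{lemma}\label{exchange}
Assume \eqref{margin}. Let $R=I\cdot J$ with $w(I)=bt$ and $|I|>t$. Then there are $B\mid I$ and $B'\mid J$ with $w(B)=w(B')$ and $1\le|B|-|B'|\le2k$.
\end{lemma}

\begin{proof}
Suppose that there is no such exchange. Let $q$ count the terms of $I$ of negative weight, and let $p_j$ count those with weight in $[1,j]$. The positive weights in $I$ total $\sum_{j\ge0}(|I|-q-p_j)$. Hence, for every $\theta\ge1$,
\begin{equation}\label{count}
bt\ge\theta(t+1-q)-\sum_{j=1}^{\theta-1}p_j-q(k-b).
\end{equation}
We also have
\begin{equation}\label{few}
p_j\le k-b-1\qquad\text{for }1\le j\le\min(q,k+b),
\end{equation}
since otherwise Fact \ref{pigeon} gives a nonempty $B\mid I$ of weight $0$ and length at most $k-b+j\le2k$.

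\emph{Step 1: $q\le b-1$.} If $q\ge k+b$, then \eqref{few} gives $bt\le(k-b-1)(k+b)<k^2-k$, which is false. If $b\le q<k+b$, put $\beta=q+1-b\in[1,k]$. Taking $\theta=q+1$ in \eqref{count} gives
\begin{equation}\label{step1}
\beta t\le q(q+2k-2b-1)-1.
\end{equation}
The two factors on the right are integers with sum $2(k+\beta)-3$, so their product is at most $F(k+\beta)$. This contradicts \eqref{margin}.

If $b=1$, then $q=0$ and $w(I)\ge|I|>t$, which is false. So $b\ge2$.

\emph{Step 2: $p_{b+1}\le k+b-1$.} We have $\sigma(I)=b(t-|I|)\le-b$, so $\sigma(J)\ge b(\nu+1)$. At most $\nu$ terms equal $1$, so the terms of $J$ that are at least $2$ have sum at least
\[
(b-1)\nu+b\ge2k(b-1)+1>kb.
\]
Thus $J$ has at least $b+1$ terms with weight in $[b+2,k+b]$. If $p_{b+1}\ge k+b$, Fact \ref{pigeon} matches some of them in weight with at most $k+b$ strictly lighter terms of $I$. This would be an exchange.

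\emph{Step 3: the case $b<k$.} Take $\theta=b+2$ in \eqref{count}, using \eqref{few} for $j\le q$ and Step 2 for $j>q$. We obtain
\[
2t+b+2\le(b+1)(k+b-1)+q(k+2-2b).
\]
The right side is linear in $q$. At $q=0$ it is at most $2k(k-1)$, and at $q=b-1$ it equals $2kb+(b-1)(3-b)\le2k(k-1)+1$. So it is at most $2t+1$, a contradiction.

\emph{Step 4: the case $b=k$.} All weights are now positive. Let $P$ consist of the $p=p_{k+1}\le2k-1$ terms of $I$ of weight at most $k+1$. From $kt\ge w(P)+(k+2)(t+1-p)$ and $t\ge k^2-k$ we get
\[
p\le w(P)\le2p-2-k(2k-1-p).
\]
Hence $p\ge2k-2$ and $w(P)\le2p-2$.

List the weights of $P$ as $w_1\le\dots\le w_p$. For $i\ge2$ we have $w_i\le i-1$, since otherwise $w(P)\ge i-1+i(p-i+1)\ge2p-1$. So $w_1=1$, and the subsequence sums of $w_2,\dots,w_p$ fill $[0,w(P)-1]$. Thus every $z\in[1,w(P)]$ is the weight of a subsequence of $P$, which can be taken to have at least two terms if $z\ge2$.

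Choose a term $y$ of $J$ with $w(y)\ge k+2$. If $w(y)\le w(P)$, we can exchange $y$ for a subsequence of $P$. If a term $x$ of $I$ outside $P$ has $w(x)<w(y)$, then $w(y)-w(x)\le k-2\le w(P)$, and we can exchange $y$ for $x$ together with a nonempty subsequence of $P$. So every term of $I$ outside $P$ has weight at least $w(y)\ge p+1$, and
\[
kt\ge p+(p+1)(t+1-p).
\]
With $\beta=p+1-k\in[1,k]$, this says $\beta t\le F(k+\beta)-1$, contradicting \eqref{margin}.
\end{proof}

\begin{proposition}\label{frequent}
If $t$ and $n$ both satisfy \eqref{margin}, then (iii) implies (i) for these $m$ and $b$.
\end{proposition}

\begin{proof}
By (iii), $bt$ is congruent modulo $m$ to the weight of a subsequence of $R$. Since $bt,bn\ge F(k+b)$, Proposition \ref{subset} gives $R=I\cdot J$ with $w(I)=bt$ and $w(J)=bn$. Note that
\[
(t-|I|)+(n-|J|)=\nu.
\]
Suppose that one summand is negative, by symmetry the first. Apply Lemma \ref{exchange} repeatedly, swapping $B$ and $B'$, until $|I|\le t$ for the first time. Then $0\le t-|I|\le2k-1\le\nu$. So we may assume that both summands are nonnegative. Now $I\cdot(-b)^{[t-|I|]}$ is a subsequence of $S$ of length $t$ and weight $bt$, and hence of sum $0$.
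\end{proof}

\subsection{Sequences with No Frequent Term}
A \emph{gap} of a sequence or set is a difference between two consecutive values that it takes. If a sequence has no gap larger than $g$, then neither does the set of sums of its subsequences of a fixed length. To see this, sort the terms and pass from the lowest subsequence to the highest by advancing one chosen term by one position at a time.

\begin{proposition}\label{spread}
Theorem \ref{main} holds if $k\ge4$ and every multiplicity in $S$ is at most $2k-2$.
\end{proposition}

\begin{proof}
We may assume $|S|\ge k(2k-2)$, so $S$ takes at least $k$ values. If it takes exactly $k$, then each occurs $2k-2$ times and $t=n$, so we take half the copies of each. If it takes more than $k$ values and no two differ by $1$, the values are $-k,-k+2,\dots,k$. The sums of $t$ terms then form a progression of difference $2$, are congruent to $kt$ modulo $2$, and have average $0$ over all choices of terms. So $(m,b)=(2,k)$ works.

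Assume now that two values differ by $1$. We show that $S$ is $t$-containing. Starting from $S_0=S$, as long as $S_r$ has a gap larger than $r+1$, remove a pair of terms whose difference lies in $[1,r+1]$ to form $S_{r+1}$.

Such a pair exists for $r=0$. For $1\le r\le k-2$, the sequence $S_r$ takes at least $k$ values, so it has a gap of at most $\lfloor2k/(k-1)\rfloor=2$. For $k-1\le r\le k+1$, we have $|S_r|\ge(k-1)(2k-2)-4$. Then $S_r$ takes at least $k-1$ values, so it has a gap of at most $2k/(k-2)\le4\le r+1$.

If $S_{k+1}$ has a gap larger than $k+2$, then that gap is $k+3$ and there are exactly $k-1$ values, each occurring at least $2k-6\ge2$ times. In that case $S_{k+2}$ takes the same values. So the process stops at some $r\le k+2$. Since $k\ge4$, both $\tau=t-r$ and $\tau=n-r$ satisfy
\begin{equation}\label{tau}
\tau\ge2k-2,\qquad 3\tau\ge r(k-1).
\end{equation}

The $i$th pair has difference in $[1,i]$. So the sums obtained by choosing one term from each pair fill an interval of at least $r+1$ integers. Since $S_r$ has no gap larger than $r+1$, adding $t-r$ terms of $S_r$ in all possible ways again gives a full interval. We show that its least element is at most $0$. By negation its greatest element is at least $0$, which finishes the proof.

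Let $x$ and $y$ be the sums of the smaller and of the larger members of the pairs. Let $T$ consist of the $t-r$ smallest terms of $S_r$, and $U$ of the others. Suppose that
\[
x+\sigma(T)>0>y+\sigma(U).
\]
Either $T$ has no positive term or $U$ has no negative term. Negating $S$ and interchanging $t$ and $n$ if necessary, we may assume the former. With $\tau=|T|$, we then have
\[
0\le-\sigma(T)<x\le y<-\sigma(U),\qquad x\le r(k-1)\le3\tau.
\]
So $T$ has a term that is at least $-2$, and therefore all terms of $U$ are at least $-2$. Also $U$ has a negative term. If its least term is $-1$, then $-\sigma(U)\le2k-2\le\tau\le-\sigma(T)$. If its least term is $-2$, put $i=v_{-2}(T)$. Then \eqref{tau} gives
\[
-\sigma(U)\le3(2k-2)-2i\le3\tau-i\le-\sigma(T).
\]
Both cases are contradictions.
\end{proof}

\subsection{Conclusion of Proof}
\begin{proof}[Proof of Theorem \ref{main}]
For $k\ge4$, inequality \eqref{margin} always holds, and Propositions \ref{frequent} and \ref{spread} cover all remaining sequences. For $k=1$, every nonempty sequence has $\nu\ge2k-1$, so Proposition \ref{frequent} suffices. The cases $k=2,3$ are completed in Lemmas \ref{k2}, \ref{k3a}, and \ref{k3b}.
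\end{proof}

\section{Proofs of Corollary \ref{sets} and Theorem \ref{lattice}}\label{constants}

All our lower bounds come from the following extension of the example in \cite{AMSSV}.

\begin{lemma}\label{lower}
Suppose that $X$ contains a basis $e_1,\dots,e_d$ of $\Z^d$ and distinct points $u=-\sum c_ie_i$ and $u'=-\sum c_i'e_i$ with all $c_i,c_i'\ge0$. If $L=1+\sum c_i$ and $L'=1+\sum c_i'$ are coprime and $M(X)\mid t$, then $s'_t(X)\ge t+(L-1)(L'-1)$.
\end{lemma}

\begin{proof}
The sequences $C=u\cdot\prod e_i^{[c_i]}$ and $C'=u'\cdot\prod e_i^{[c_i']}$ are circuits, so $L\mid t$. The zero-sum subsequences of $C^{[t/L-1]}\cdot C'^{[L-1]}$ are the $C^{[i]}\cdot C'^{[j]}$ with $i<t/L$ and $j<L$. If $iL+jL'=t$, then $L\mid j$, so $j=0$ and $i=t/L$. Hence this sequence is $t$-avoiding. Its length is $t+(L-1)(L'-1)-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sets}]
Let $t\ge k^2-k$, and let $S$ be a zero-sum sequence over $X$ with $|S|\ge t+k^2-k$. Take $m,b$ from Theorem \ref{main}. Let $W\subseteq\Z/m\Z$ be the set of residues of $\sigma(B)+b|B|$ for $B\mid S$, and let $e\Z/m\Z$ be its stabilizer, where $e\mid m$. Since $0\in W$, it suffices to show $e\mid bt$. We may assume $e\ge2$.

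The image of $W$ modulo $e$ has trivial stabilizer, so it has at most $e-1$ elements. Build this image by adjoining the terms of $S$ one at a time. Each term $s\not\equiv-b\pmod e$ enlarges the current set, since otherwise $s+b$ would stabilize it and all later sets. Hence all but at most $e-2$ terms are congruent to $-b$ modulo $e$.

If the terms in this class include $0$, then $e\mid b$. If they include $\alpha>0$ and $-\beta<0$, then $e$ divides $\alpha+\beta$, which divides $\beta t$ because $M(X)\mid t$. As $\beta\equiv b\pmod e$, we get $e\mid bt$. Otherwise they all have the same sign. Two of them are distinct, so $e<k$. Then $\sigma(S)=0$ forces $|S|\le(e-2)(k+1)<k^2-k$, a contradiction.

If $\{-1,k-1,k\}\subseteq X$, then $k(k+1)\mid t$, so the upper bound applies. Lemma \ref{lower} with $e_1=-1$, $u=k$, and $u'=k-1$ gives equality.
\end{proof}

For the upper bounds in $\Z^d$ we adapt the strategy of \cite{AMSSV,Berger}, finding a circuit that occurs very often. Suppose that a circuit has $d+1$ distinct terms $u_0,\dots,u_d$. The vectors $(1,u_i)$ span a lattice $\Lambda\subseteq\Z^{d+1}$, whose index $\Delta$ is the normalized volume of the simplex $u_0\cdots u_d$. Let $\Delta_i(y)$ be $\Delta$ times the $i$th barycentric coordinate of $y$. Up to sign, this is the normalized volume of the simplex with $u_i$ replaced by $y$. In particular $\Delta_i(u_i)=\Delta$, and $\Delta_i(0)$ is a positive integer.

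\begin{lemma}\label{upper}
Let $X\subset\Z^d$ be finite, and let $D$ bound the lengths of its minimal zero-sum sequences. Let $c\ge1$ be an integer such that every circuit $C$ over $X$ either satisfies $(|C|-1)D\le c$, or has $d+1$ distinct terms and satisfies
\begin{equation}\label{facet}
c\,\Delta_i(0)>(\Delta-1)\Delta_i(y)-\Delta
\end{equation}
for all $i$ and all $y\in X$ with $(1,y)\notin\Lambda$. If $M(X)\mid t$ and $t\ge|X|D(c+D)$, then $s'_t(X)\le t+c$.
\end{lemma}

\begin{proof}
Let $S$ be zero-sum of length $t+n$ with $n\ge c$. After deleting minimal zero-sum subsequences, we may assume $n<c+D$. It suffices to show that $S$ is $n$-containing. The circuits span the extreme rays of the cone of nonnegative linear relations on $X$. By Carath\'eodory's theorem, the multiplicity vector of $S$ is a nonnegative combination of at most $|X|$ circuits. One of them, $C$, has coefficient at least $t/(|X|D)>n$, so $C^{[n]}\mid S$.

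Suppose first that $(|C|-1)D\le c$. Split the rest of $S$ into minimal zero-sum sequences. Their total length is congruent to $n$ modulo $|C|$. A smallest subfamily with this property has at most $|C|-1$ members, so its total length is at most $n$. Complete it with copies of $C$.

In the other case $(t,0)\in\Lambda$, so $(|S|,\sigma(S))\equiv(n,0)\pmod\Lambda$. Let $Y\mid S$ be shortest with $(|Y|,\sigma(Y))\equiv(n,0)\pmod\Lambda$. Then $|Y|\le\Delta-1$, and no term $y$ of $Y$ has $(1,y)\in\Lambda$. Write $(n,0)-(|Y|,\sigma(Y))=\sum x_i(1,u_i)$ with $x_i\in\Z$. By \eqref{facet},
\[
\Delta x_i=n\Delta_i(0)-\sum_{y\in Y}\Delta_i(y)>-\Delta.
\]
So all $x_i\ge0$, and $\sum x_i\le n$. Thus $Y\cdot\prod u_i^{[x_i]}$ is a zero-sum subsequence of length $n$.
\end{proof}

By the Steinitz lemma \cite{GS}, a zero-sum sequence over $[-k,k]^d$ can be ordered so that its partial sums lie in $[-dk,dk]^d$. For subsets of this box we may therefore take $D=(2dk+1)^d$.

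\begin{proof}[Proof of Theorem \ref{lattice}(a)]
Put $X=[-k,k]^2$ and $c=4k(k-1)(4k^2-6k+3)$. The vectors $e_1=(k-1,k)$ and $e_2=(2-k,1-k)$ form a basis, and
\begin{align*}
(-k,k)&=-k(2k-3)e_1-k(2k-1)e_2,\\
(-k,k-1)&=-2(k-1)^2e_1-(2k^2-2k+1)e_2.
\end{align*}
Here $L=(2k-1)^2$ and $L'=L-(2k-3)$ are coprime, and $(L-1)(L'-1)=c$. Lemma \ref{lower} gives the lower bound.

We apply Lemma \ref{upper} with $D=(4k+1)^2$, first checking the size of $t$. The circuits
\[
(1,0)^{[\alpha]}\cdot(-k,1)^{[\beta]}\cdot(k\beta-\alpha,-\beta),\qquad 0\le\beta\le k,\quad k\beta\le\alpha\le k\beta+k,
\]
have all lengths up to $(k+1)^2$. Also $|X|D(c+D)\le16k^4(2k+1)^2(4k+1)^2$. For $k\ge5$ this is less than $2^{(k+1)^2}$, and $\lcm(1,\dots,N)\ge2^N$ for $N\ge7$ by \cite{Nair}. For $k=4$ it is less than $10^8$, and so less than the product of the primes below $25$. Thus $t$ is large enough.

A circuit with at most two distinct terms has length at most $2k-1$, and $(2k-2)D\le c$ for $k\ge4$. For the other circuits we verify \eqref{facet}. A triangle in the square has normalized area at most $4k^2$, and $c\ge8k^4$ for $k\ge4$. This settles the case $\Delta_i(0)\ge2$.

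If $\Delta_i(0)=1$, the two vertices $e,e'$ other than $u_i$ form a basis, and $\Delta_i(y)=1+\phi(y)$ with $\phi(y)=\pm\det(e-e',y)$. If $\phi(y)=\phi(u_i)$, then $y-u_i$ is an integer multiple of $e-e'$, so $(1,y)\in\Lambda$. Hence \eqref{facet} reduces to
\[
\phi(u_i)\phi(y)\le c\qquad\text{whenever }\phi(y)\ne\phi(u_i),
\]
where $\phi(u_i)>0$.

By symmetry, let $e-e'=(p,q)$ with $0\le p\le q\le2k$ and $\gcd(p,q)=1$. If $q=2k$, then $k$ divides $\det(e,e')$, which is impossible. If $(p,q)=(2k-2,2k-1)$, then $\det(e,e-e')$ is congruent modulo $2k-2$ to the first coordinate of $e$. That coordinate lies in $[k-2,k]$, so the determinant is not $\pm1$. Therefore $(p,q)=(2k-3,2k-1)$ or $p+q\le4k-5$. In the first case, the two largest values of $\phi$ on $X$ are $4k^2-4k$ and $4k^2-6k+3$, with product $c$. In the second, $\phi(u_i)\phi(y)\le k^2(4k-5)^2\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}(b)]
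Put $X=kK\cap\Z^d$ and $V=V(K)$, fix a small $\varepsilon>0$, and let $k$ be large.

For the upper bound, take $c=\lceil(V+\varepsilon)^2k^{2d}\rceil$ in Lemma \ref{upper}. Both $|X|$ and $D$ are $O(k^d)$. The circuits on a coordinate axis have all lengths up to a constant multiple of $k$, so $M(X)$ is exponentially large and $t$ is large enough. By Cramer's rule, circuits with at most $d$ distinct terms have length $O(k^{d-1})$, so they satisfy $(|C|-1)D\le c$.

Suppose that \eqref{facet} fails, so that $c\,\Delta_i(0)\le\Delta|\Delta_i(y)|$. Then the barycentric coordinate $\Delta_i(0)/\Delta$ is $O(k^{-d})$, so the facet opposite $u_i$ contains a point $z=O(1)$. Translating by $-z$ moves any simplex in $kK$ with this facet into $(k+O(1))K$, and puts $0$ on its boundary. Hence $\Delta$ and $|\Delta_i(y)|$ are at most $(V+o(1))k^d$. Since $\Delta_i(0)\ge1$, this contradicts the choice of $c$.

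For the lower bound, shrink and perturb an extremal simplex. This gives rational points $a_0,\dots,a_d$ in the interior of $K$ spanning normalized volume $V'>V-\varepsilon$, with $0=\sum_{i\ge1}\lambda_ia_i$ for some $\lambda_i>0$ of sum $1$. The matrix with columns $a_1,\dots,a_d$ is rational and singular. By the Smith normal form and a cyclic shift of columns, it equals $UAU'$ with $U,U'\in GL_d(\Z)$ and $A$ strictly upper triangular. Rounding entrywise, the columns $e_i$ of
\[
U\bigl(\operatorname{diag}(\pm1,1,\dots,1)+\lfloor kA\rfloor\bigr)U'
\]
form a basis of $\Z^d$ with $e_i=ka_i+O(1)$, and we may choose the sign of its determinant.

The determinant of $a_1,\dots,a_d$ with $a_i$ replaced by $a_0$ is $\pm\lambda_iV'$, with a sign independent of $i$. So, for the right choice of sign, Cramer's rule shows that every lattice point $u=ka_0+o(k)$ equals $-\sum c_ie_i$ with $c_i=(\lambda_iV'+o(1))k^d>0$.

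Let $\phi:\Z^d\to\Z$ be the linear form with $\phi(e_i)=-1$ for all $i$. Fix a lattice point $u=ka_0+O(1)$, and put $L=1+\phi(u)$ and $\rho=\lfloor\sqrt k\rfloor$. For each $q\ge1$, the lattice $\{z:q\mid\phi(z)\}$ has index $q$. Using a triangular basis, we see that it has $\rho^d/q+O_d(\rho^{d-1})$ points in $[1,\rho]^d$. By inclusion--exclusion, the number of $z\in[1,\rho]^d$ with $\gcd(\phi(z),L)=1$ is
\[
\rho^d\prod_{p\mid L}(1-1/p)+O(2^{\omega}\rho^{d-1}),
\]
where $p$ runs over the $\omega$ primes dividing $L$. This is positive, because the product is at least $2^{-\omega}$ and $2^\omega=k^{o(1)}$. For such a $z$, Lemma \ref{lower} with $u'=u+z$ gives $s'_t(X)\ge t+(V'^2+o(1))k^{2d}$.
\end{proof}

\section{Extremal Cases and Further Work}\label{extremal}

The sequences over $\{-1,k-1,k\}$ considered in \cite{AMSSV,Berger} also show that the range in Theorem \ref{main} is optimal. Let $k\ge3$ and $j\ge k^2$, and take
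\[
S=k^{[j]}\cdot(k-1)^{[j]}\cdot(-1)^{[(2k-1)j]},\qquad t=k^2-k-1.
\]
The length of any zero-sum subsequence is a nonnegative integer combination of $k$ and $k+1$, so $S$ is $t$-avoiding. However, the sums of $t$ positive terms take $k^2-k\ge2k$ consecutive values, so (ii) holds for every $m\le2k$. By taking complements, the same is true at length $|S|-t$.

Theorem \ref{lattice} leaves the following open.

\begin{problem}
Determine $s'_t([-k,k]^d)$ exactly for $d\ge3$.
\end{problem}

\begin{problem}
Find an analogue of Theorem \ref{main} over $kK\cap\Z^d$. Does a margin of $(V(K)^2+o(1))k^{2d}$ suffice?
\end{problem}

\section{Computations}\label{comp}

Write $S$ as the product of $x$ zeros, $y$ \emph{pairs} $(a,-a)$ with $a\ne0$, and a zero-sum sequence $Q$ with no zero term and no two opposite terms. We assume that the range of $t$ is nonempty.

\begin{lemma}\label{k2}
Theorem \ref{main} holds for $k=2$.
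\end{lemma}

\begin{proof}
Up to sign, $Q=(2,-1,-1)^{[z]}$. The subsequence sums of $1^{[x]}\cdot2^{[y]}\cdot3^{[z]}$ cover $[2,|S|-2]$ unless $x+y\le1$ or $x=z=0$.

If $x+y\le1$, take $(m,b)=(3,1)$. Then (iii) says that $t\equiv0$ or $x+2y\pmod3$, and these lengths occur.

If $x=z=0$, all even lengths occur. If $S$ contains $(2,-1,-1)\cdot(-2,1,1)$, so do all odd lengths in the range. Otherwise, either $S$ has no pair $(2,-2)$ and we take $(m,b)=(2,1)$, or it has at most one pair $(1,-1)$ and we take $(m,b)=(4,2)$. In both cases (iii) forces $t$ to be even.
\end{proof}

\begin{lemma}\label{k3a}
Theorem \ref{main} holds for $k=3$ if the largest multiplicity $\nu$ is at least $5$.
\end{lemma}

\begin{proof}
Keep the $m$ and $b\ge1$ of Proposition \ref{frequent}. It remains to show that if $S$ is $6$-avoiding, then (iii) fails for $t=6$. For this length, \eqref{margin} fails only at $\beta=3$.

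If $b\le2$, that value of $\beta$ was used only to contradict \eqref{step1} when $q=b+2$. For $b=1$, \eqref{step1} reads $18\le17$ and is still false. For $b=2$, \eqref{few} shows that $I$ has four terms $-3$ and at least three terms $3$, so $S$ is $6$-containing. Thus, for $b\le2$, condition (iii) still implies (i).

Let $b=3$ and write $v_a=v_a(S)$. Then $v_1+2v_2+3v_3\ge3\nu$. As $S$ is $6$-avoiding, $v_3\le2$, so $v_2\ge2$. Avoiding $(2,1,-3)^{[2]}$ forces $v_1\le1$, and then $v_3=2$ and $v_2\ge4$. The sequences
\[
(0,2,2,2,-3,-3),\qquad(-1,3,2,2,-3,-3),\qquad(-2,3,3,2,-3,-3)
\]
show that $0$, $-1$, and $-2$ do not occur in $S$. The nonzero weights are therefore $5^{[v_2]}\cdot6^{[2]}\cdot4^{[v_1]}$, so $m=5$. Their subsequence sums lie in $\{0,1,2,4\}$ modulo $5$, whereas $bt=18\equiv3$.
\end{proof}

\begin{lemma}\label{k3b}
Theorem \ref{main} holds for $k=3$ if every multiplicity is at most $4$.
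\end{lemma}

\begin{proof}
Up to sign, $Q$ is a sequence over $\{3,-2,-1\}$, $\{3,-2,1\}$, or $\{3,2,-1\}$. Remove zero-sum triples from $Q$ for as long as possible. What remains is empty or is one of
\[
(3,-1,-1,-1),\qquad(3,1,-2,-2),\qquad(3,3,-2,-2,-2).
\]
By the bound on multiplicities, the resulting sequence $E$ of lengths is $3^{[i]}$ with $0\le i\le4$, or one of $(4)$, $(5)$, $(3,4)$, $(3,5)$. Since $|S|\ge12$, the subsequence sums of $1^{[x]}\cdot2^{[y]}\cdot E$ cover $[6,|S|-6]$, except when $x=0$ and one of the following holds.

\begin{enumerate}
\item $E=3^{[4]}$, $y=1$, and $t=7$. Then $Q=(3,-2,-1)^{[4]}$ contains $(3,-1,-1,-1)\cdot(3,-2,-1)$.

\item $E=(3,5)$, $y=2$, and $t=6$. Then $Q$ is $3^{[2]}\cdot1^{[2]}\cdot(-2)^{[4]}$ or $3^{[3]}\cdot(-2)^{[4]}\cdot(-1)$, and in the latter case one of the pairs is $(1,-1)$. Either way, $S$ contains $(3,1,-2,-2)$ and a disjoint pair.

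\item $E$ is empty or $(4)$, and $t$ is odd, so that $|S|\ge14$. If all terms are odd, take $(m,b)=(2,1)$. Otherwise it suffices to split $S$ into pairs and two zero-sum sequences of length $3$ or $5$.

If $Q$ is empty, there are at least seven pairs, one of them $(2,-2)$. They include $A\cdot(-A)$ for some $A$ among $(2,-1,-1)$, $(3,-2,-1)$, and $(3,3,-2,-2,-2)$.

If $Q=(3,-1,-1,-1)$, then $Q\cdot(2,-2)$ splits into two zero-sum triples.

If $Q=(3,1,-2,-2)$ and there is a pair $(1,-1)$, then $Q\cdot(1,-1)$ splits into two zero-sum triples. If there is no such pair, then both $(2,-2)$ and $(3,-3)$ occur among the five or more pairs, and
\[
Q\cdot(2,-2)\cdot(3,-3)=(3,3,-2,-2,-2)\cdot(2,1,-3).\qedhere
\]
\end{enumerate}
\end{proof}

\end{document}
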